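# Consistent Location Functions and the ABC-Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The median function of a graph selects the vertices of least total distance to the voters. It satisfies anonymity, betweenness and consistency. The ABC-problem of McMorris, Mulder, Novick and Powers asks on which graphs these three axioms characterize it, and which axioms must be added on the other graphs. We show that one cancellation axiom, which concerns only profiles with at most three locations, completes the characterization on every connected graph. We then prove that recognizing the finite graphs on which no further axiom is needed is decidable but coNP-hard. These graphs include all modular graphs and almost all finite graphs, which refutes a conjecture of Bénéteau, Chalopin, Chepoi and Vaxès.

## 1 Introduction

A *location function* selects points of a metric space on the basis of the points reported by voters. The points may be sites for a facility, rankings of candidates, or partitions of a data set. In all these settings a standard choice is the *median function*, which minimizes the sum of distances to the voters. For rankings it is Kemeny's rule.

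The median function has three simple properties. It ignores the order of the voters (*anonymity*). For two voters it selects exactly the points between them (*betweenness*). If two electorates have a selected point in common, their union selects exactly the common points (*consistency*). A location function with these properties is an *ABC-function*. A graph whose only ABC-function is the median function is an *ABC-graph*.

Trees are ABC-graphs, but a ring road through six towns $0,\dots,5$ is not. If the voters live in towns $0$, $2$ and $4$, then these three towns are the medians. Now double the lengths of all roads except $01$ and $34$. Betweenness is unaffected, so minimizing the new distances gives another ABC-function on the six-cycle. For our three voters, it selects only town $2$.

McMorris, Mulder, Novick and Powers (2016) asked which graphs are ABC-graphs, and which further axioms single out the median function elsewhere. These are the first two questions of their *ABC-problem*. We answer the second for all graphs. For the first we give a decision procedure, and we show that no efficiently checkable answer exists unless P = NP.

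### 1.1 Main results

Our starting point is an idea of Lackner and Skowron (2021) from multi-winner voting. Under consistency, any ballot can be traded for reference ballots at fixed rates, and these rates can be read off from very simple profiles. In this way they show that Proportional Approval Voting is determined by its behavior on party-list profiles. In our setting, the reference ballots for comparing two points $x$ and $y$ are $x$ and $y$ themselves, and the simple profiles use one more point.

The resulting axiom is *three-point cancellation*: if all voters are located at $x$, $y$ and one further point, and $x$ and $y$ have the same total distance, then both or neither are selected.

**Theorem 1.** *On every metric space with integer distances, and in particular on every connected graph, the median function is the only location function that satisfies anonymity, betweenness, consistency and three-point cancellation.*

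The space may be infinite, and neither neutrality nor continuity is assumed. By scaling, the theorem also covers all finite metric spaces with rational distances. The proof identifies a family of *critical triples* of points, on which every other ABC-function must differ from the median function. This is the main tool for our second result.

**Theorem 2.** *It is decidable whether a finite connected graph is an ABC-graph. The problem is coNP-hard, even for bipartite graphs of radius at most three.*

Consequently, unless NP = coNP, ABC-graphs have no characterization by short certificates, such as a decomposition that can be verified in polynomial time.

We also present three extensions. All modular graphs are ABC-graphs. Almost all finite graphs are ABC-graphs. Finally, a finite graph is an ABC-graph if and only if all its blocks are.

### 1.2 Related Work

Consistency is the central axiom in the characterizations of scoring rules by Smith (1973) and Young (1975), and of Kemeny's rule by Young and Levenglick (1978). Our cancellation axiom is named after the one that Young (1974) used for Borda's rule. Like Lackner and Skowron, Lederer, Peters and Wąs (2024) determine a consistent rule from its behavior on a small domain, in their case profiles with two rankings. All these results use neutrality, which says nothing on a graph without automorphisms. Nehring and Pivato (2022) characterize the median rule in judgment aggregation, using continuity and a supermajority axiom on the underlying issues.

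For graphs, McMorris, Mulder and Roberts (1998) proved that cube-free median graphs are ABC-graphs, and Mulder and Novick (2013) extended this to all median graphs. McMorris et al. (2016) found a further class, and showed that $K_n$ is not an ABC-graph for $n\ge3$.

The strongest previous results are due to Bénéteau, Chalopin, Chepoi and Vaxès (2022). They prove that a modular graph $G$ is an ABC-graph if all its median sets are connected in the square $G^2$. With additional axioms on triples, they also characterize the median function on graphs with connected medians and on benzenoids. They tentatively conjecture that their class of modular graphs contains all ABC-graphs. They leave open whether ABC-graphs are bipartite, whether the property reduces to blocks, and whether it is decidable. We refute the conjecture and answer these three questions. Their arguments compare vertices at distance at most two by pairing up voters. We use such pairings too, and add an induction that reaches all distances.

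Two further ideas enter the proof of Theorem 2. Lemma 2 is a finite-dimensional form of Pivato's (2013) representation of consistent rules as balance rules. The sign constraints in Lemma 3 are of the kind shown to be hard by Klee, Ladner and Manber (1984).

### 1.3 Structure of the Paper

Section 2 fixes notation. Section 3 introduces the axioms and critical triples, and states the characterization. Section 4 treats the recognition of ABC-graphs, Section 5 contains the extensions, and Section 6 concludes. Theorem 1 is proved in Appendix A, and the remaining longer proofs are in Appendix B.

## 2 Preliminaries

**Metric spaces.** Throughout, $(V,d)$ is a metric space with integer distances. Graphs are simple, and the graphs on which voters are located are connected and carry the shortest-path metric. The *interval* between $x$ and $y$ is
$$I(x,y)=\{z: d(x,z)+d(z,y)=d(x,y)\},$$
and $I^\circ(x,y)=I(x,y)\setminus\{x,y\}$. A *meeting point* of $x,y,v$ is an element of $I(x,y)\cap I(x,v)\cap I(y,v)$. A graph is *modular* if any three vertices have a meeting point.

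**Location functions.** A *profile* $\pi$ is a nonempty finite sequence of points, and $\pi+\pi'$ denotes concatenation. A *location function* $L$ maps each profile to a nonempty subset of $V$. We write $\pi(v)$ for the number of voters at $v$, $\pi(S)$ for the number in a set $S$, and $|\pi|$ for the total. The *total distance* of $x$ is
$$F_\pi(x)=\sum_v\pi(v)\,d(v,x).$$
The median function $\operatorname{Med}$ maps $\pi$ to the set of minimizers of $F_\pi$, called the *medians* of $\pi$.

## 3 ABC-Functions

### 3.1 Basic Axioms

> **Anonymity.** Reordering $\pi$ does not change $L(\pi)$.

> **Betweenness.** $L(x+y)=I(x,y)$ for all $x,y\in V$.

> **Consistency.** If $L(\pi)\cap L(\pi')\neq\emptyset$, then $L(\pi+\pi')=L(\pi)\cap L(\pi')$.

The next axiom never says which points should win. It only forbids breaking certain ties.

> **Three-point cancellation.** If all voters of $\pi$ are located in $\{x,y,v\}$ and $F_\pi(x)=F_\pi(y)$, then $x\in L(\pi)$ if and only if $y\in L(\pi)$.

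The median function clearly satisfies all four axioms.

Let $L$ be an ABC-function. By anonymity, we may regard profiles as formal sums of points. By consistency, $L(k\pi)=L(\pi)$ for positive integers $k$. Hence $L$ extends, with all its properties, to nonzero finite sums with nonnegative rational weights. We call these profiles as well. They lie in the rational vector space with basis $V$, on which $F_\pi(x)$ is linear in $\pi$.

### 3.2 Ties and Critical Triples

For distinct $x,y$, let $T_{xy}$ be the linear span of the profiles on which $L$ selects both $x$ and $y$. We write $\pi\equiv_{xy}\pi'$ if $\pi-\pi'\in T_{xy}$. Note that $x+y\in T_{xy}$. Part (ii) of the next lemma is due to Bénéteau et al. (2022).

**Lemma 1.** *Let $L$ be an ABC-function.*

1. *If $\pi(x)\ge|\pi|/2$, then $x\in L(\pi)$. If the inequality is strict, then $L(\pi)=\{x\}$.*
2. *If $w\in L(\pi+\rho)$, then $w\in L(\pi+|\rho|w)$.*
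3. *If $\pi\equiv_{xy}\pi'$, $x\in L(\pi)$ and $y\in L(\pi')$, then both profiles select both $x$ and $y$.*

*Proof.* (i) The profile is a nonnegative combination of $x$ and the profiles $x+v$ with $v\ne x$. All of these select $x$. In the strict case $x$ has a positive coefficient, and $L(x)=L(x+x)=\{x\}$.

(ii) Pick $z\in L(\pi+|\rho|w)$. By (i), $z\in L(\rho+|\rho|z)$. Hence the sum of these two profiles selects a subset of $L(\pi+|\rho|w)$. The sum equals $(\pi+\rho)+|\rho|(w+z)$, so it selects $w$.

(iii) We have $\pi+\sigma=\pi'+\sigma'$ for some profiles $\sigma,\sigma'$ that select both points. By consistency, $L(\pi)\cap L(\sigma)=L(\pi')\cap L(\sigma')$, and this set contains $x$ and $y$. ∎

Call $\pi$ *balanced* for $x,y$ if $F_\pi(x)=F_\pi(y)$. The *defect* of $\pi$ is the class
$$\Delta_{xy}(\pi)=\pi+\frac{F_\pi(y)-F_\pi(x)}{d(x,y)}\,y \pmod{T_{xy}}.$$
It is linear in $\pi$, symmetric in $x$ and $y$, and zero on $x$ and on $y$. For balanced $\pi$ it is the class of $\pi$. Thus $\Delta_{xy}(v)=0$ says that $L$ trades $v$ for reference ballots at the rate given by the metric. We will often use the following observation:
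$$\text{if a balanced profile } v+sx+ty \text{ selects } x \text{ and } y, \text{ then } \Delta_{xy}(v)=0. \tag{1}$$
In particular, if $x\in I(v,y)$, then the profile $v+y$ shows that $\Delta_{xy}(v)=0$ and $v\equiv_{xy}x$.

Points between $x$ and $y$ may prevent such ties. For $z\in I^\circ(x,y)$, define
$$\kappa_z(\pi)=F_\pi(z)-\frac{d(z,y)F_\pi(x)+d(x,z)F_\pi(y)}{d(x,y)},\qquad \kappa(\pi)=\min_{z\in I^\circ(x,y)}\kappa_z(\pi).$$
For fixed $\pi$ only finitely many values $\kappa_z(\pi)$ occur, since the distances involved are bounded integers. We set $\kappa=+\infty$ if $I^\circ(x,y)$ is empty. We have $\kappa_z(x)=\kappa_z(y)=0$, and by the triangle inequality,
$$\kappa_z(v)\le0\quad\text{if } z\in I(v,x)\cup I(v,y). \tag{2}$$

**Definition 1.** A triple $(x,y;v)$ of distinct points is *critical* if $\kappa(v)>0$. A *test profile* for it is a profile $v+sx+ty$ whose medians are exactly $x$ and $y$.

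### 3.3 A Characterization of the Median Function

**Theorem 1.** *On every metric space with integer distances, and in particular on every connected graph, the median function is the only location function that satisfies anonymity, betweenness, consistency and three-point cancellation.*

The proof, in Appendix A, also gives the criterion on which all our other results rest.

**Proposition 1.** *Every critical triple has a test profile. An ABC-function equals $\operatorname{Med}$ if and only if $\Delta_{xy}(v)=0$ for all critical triples $(x,y;v)$.*

Fix one test profile for each critical triple. By (1), an ABC-function that agrees with $\operatorname{Med}$ on these profiles agrees with it everywhere. On $n$ points there are fewer than $n^3$ of them.

## 4 Recognizing ABC-Graphs

This section establishes the two parts of Theorem 2. Omitted proofs are in Appendix B.

### 4.1 Decidability

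Let $|V|=n$. A *system* $\Phi$ assigns to each ordered pair of distinct points $x,y$ a list of $n$ linear forms on $\mathbb R^V$, where exchanging $x$ and $y$ negates the list. Let $\sigma_{xy}(\pi)$ be the sign of the first form in the list that does not vanish at $\pi$, or $0$ if all vanish.

The system *resolves* a real vector $\pi$ if there is a nonempty $S\subseteq V$ such that

- $\sigma_{xy}(\pi)=0$ for distinct $x,y\in S$, and
- $\sigma_{xy}(\pi)=1$ for $x\in S$ and $y\notin S$.

Such a set is unique, and we denote it by $L_\Phi(\pi)$. The system is *admissible* if it resolves every profile.

**Lemma 2.** *The anonymous and consistent location functions are exactly the functions $L_\Phi$ with $\Phi$ admissible.*

Admissibility quantifies over rational vectors only, so Tarski's decision procedure for the reals does not apply directly. We avoid this obstacle by an induction on dimension. We use three standard facts about semialgebraic sets defined over $\mathbb Q$ (Basu, Pollack and Roy, 2006). Quantifiers can be eliminated effectively. A point with algebraic coordinates can be computed in any nonempty set. Every set can be effectively partitioned into finitely many such sets that are connected real-analytic manifolds, called *cells*.

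**Proposition 2.** *It is decidable whether a finite connected graph is an ABC-graph.*

*Proof.* Find one test profile for each critical triple by enumeration. Let $\mathcal S$ be the set of systems that resolve these profiles and all two-voter profiles, satisfy betweenness, and differ from $\operatorname{Med}$ on some chosen test profile. This set is semialgebraic. By Lemma 2 and Proposition 1, it suffices to decide whether $\mathcal S$ contains an admissible system.

Partition $\mathcal S$ into cells and treat each cell $Z$ as follows. Denote the forms of $\Phi$ by $\varphi_1,\varphi_2,\dots$. Let $R_j$ be the real span of the rational vectors on which $\varphi_j$ vanishes for every $\Phi\in Z$. To compute $R_j$, find algebraic points of $Z$ that span its linear hull, expand their coordinates in a basis of a number field, and solve the resulting rational equations.

Call $\Phi\in Z$ *generic* if, for each $j$, all rational zeros of $\varphi_j$ lie in $R_j$. For rational $\pi\notin R_j$, the equation $\varphi_j(\pi)=0$ defines a nowhere dense subset of the connected analytic manifold $Z$. By Baire's theorem, generic systems are dense in $Z$.

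Let $Z'$ consist of the systems in $Z$ that resolve every nonzero real $\pi\ge0$ with the property
$$\varphi_j(\pi)=0\ \Longrightarrow\ \pi\in R_j\qquad\text{for all } j.$$
The set $Z'$ is semialgebraic and computable. Every generic member of $Z'$ is admissible, because all rational $\pi$ then have this property.

Conversely, every admissible $\Phi\in Z$ lies in $Z'$. Indeed, let $\pi$ have the property. Intersect the spaces $R_j$ with $\varphi_j(\pi)=0$ and the coordinate hyperplanes containing $\pi$. The result is a rational subspace containing $\pi$. Its rational points close to $\pi$ are profiles on which all forms have the same signs as on $\pi$. So $\pi$ is resolved.

If $\dim Z'=\dim Z$, then $Z'$ has interior in $Z$ and thus contains an admissible system. Otherwise we repeat the procedure with $Z'$ in place of $\mathcal S$, discarding empty sets. The dimension drops at each repetition, so the procedure terminates. ∎

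### 4.2 Hardness

We construct graphs on which ABC-functions can break ties between medians subject only to local transitivity. Let $\Gamma=(X,E)$ be a graph without $K_4$ and without isolated vertices, and let $E_0\subseteq E$.

**Definition 2.** A *local ranking* chooses one of $x\succ y$, $y\succ x$ and $x\sim y$ for each edge $xy$. The choices must form a weak order on each triangle, and must be $\sim$ on $E_0$. The ranking is *trivial* if all choices are $\sim$.

**Lemma 3.** *Deciding whether $(\Gamma,E_0)$ has a nontrivial local ranking is NP-hard.*

Orient the edges of $\Gamma$ arbitrarily. To build the graph $G$, start from the star with center $o$ and leaves $X$. For each oriented edge $f=(x,y)$, add five new vertices $a,b,c,e,h$, and a sixth vertex $h'$ if $f\in E_0$. These are the *inner vertices* of the *page* $P_f$, which also contains $x$, $o$ and $y$. We call $h$ and $h'$ *apexes*. The edges of the page are as follows.

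| Vertex | Neighbors in the page |
|---|---|
| $c$ | $o,a,b,e$ |
| $x$ | $o,a,e$ |
| $y$ | $o,b$ |
| $h$ and $h'$ | $a,b$ |

The graph $G$ is bipartite, and all its vertices are within distance three of $o$.

**Proposition 3.** *$G$ is an ABC-graph if and only if $(\Gamma,E_0)$ has only the trivial local ranking.*

Theorem 2 follows from Proposition 2, Lemma 3 and Proposition 3.

## 5 Extensions

### 5.1 Modular and Meshed Graphs

A graph is *meshed* if for all $v,x,y$ with $d(x,y)=2$, some common neighbor $z$ of $x$ and $y$ satisfies $2d(v,z)\le d(v,x)+d(v,y)$. This class contains all weakly modular graphs and all graphs with connected medians. Bénéteau et al. (2022) introduced the following axiom.

> **Triangle.** $L(x+y+z)=\{x,y,z\}$ for pairwise adjacent $x,y,z$.

We use one of their lemmas. On a graph with the triangle condition, and in particular on a meshed graph, every ABC-function satisfying this axiom selects $x$ and $y$ on $x+y+v$ whenever $xy$ is an edge and $d(v,x)=d(v,y)$.

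**Theorem 3.** *Every modular graph is an ABC-graph. On every meshed graph, $\operatorname{Med}$ is the only ABC-function that satisfies the triangle axiom.*

*Proof.* We apply Proposition 1. Let $(x,y;v)$ be critical. In a modular graph this triple has a meeting point, which by (2) must be $x$ or $y$. Hence $\Delta_{xy}(v)=0$.

In a meshed graph, choose a shortest path $p_0,\dots,p_k$ from $x$ to $y$ that minimizes $\sum_i d(v,p_i)$. The sequence $d(v,p_i)$ is convex, since otherwise one vertex could be replaced by a vertex closer to $v$. If $k\ge2$, this gives $\kappa_{p_1}(v)\le0$. Thus $xy$ is an edge. If $d(v,x)\ne d(v,y)$, then one endpoint lies between $v$ and the other. Otherwise the quoted lemma applies. In both cases (1) gives $\Delta_{xy}(v)=0$. ∎

For example, the covering graph of the subspace lattice of the Fano plane is modular. With one voter at each point and each line, its medians are the top and the bottom element, which are at distance three. This graph is therefore a counterexample to the conjecture mentioned in Section 1.2.

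Theorem 2 remains true when the triangle axiom is added to the three axioms. It imposes finitely many further conditions on $\mathcal S$, and it is vacuous on bipartite graphs.

### 5.2 Almost All Graphs

**Theorem 4.** *A uniformly random graph on $n$ labeled vertices is an ABC-graph with probability tending to one.*

*Proof.* With probability tending to one, for all disjoint vertex sets $A,B$ with $|A|+|B|\le5$, some vertex outside $A\cup B$ is adjacent to all of $A$ and none of $B$ (Blass and Harary, 1979). Such a graph is connected and meshed: take $z=v$ if $v$ is adjacent to $x$ and $y$, and a common neighbor of $x,y,v$ otherwise. By Theorem 3, it remains to show that every ABC-function $L$ satisfies the triangle axiom.

Let $x,y,z$ form a triangle, and let $w\in L(x+y+z)$ with $w\ne z$. Choose common neighbors $z',z''$ of $x,y,w$ such that $z,z',z''$ are distinct and pairwise nonadjacent. We have
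$$2(x+y+z)+(z'+z'')=2(x+y)+(z+z')+(z+z'').$$
Both summands on the left select $w$, and the right side selects exactly $\{x,y\}$. Hence $w\in\{x,y\}\subseteq L(x+y+z)$. Every selected point differs from at least two corners of the triangle. Using each of them in the role of $z$ yields $L(x+y+z)=\{x,y,z\}$. ∎

Thus ABC-graphs need not be bipartite. Moreover, every finite graph is an induced subgraph of an ABC-graph, since it is an induced subgraph of almost all graphs.

### 5.3 Blocks

**Theorem 5.** *A finite connected graph is an ABC-graph if and only if all its blocks are ABC-graphs.*

The proof is in Appendix B.

## 6 Conclusions

Anonymity, betweenness, consistency and three-point cancellation characterize the median function on every connected graph. As in multi-winner voting, consistency carries an axiom on very simple profiles to the whole domain. The fourth axiom is redundant on all modular graphs and on almost all finite graphs, yet deciding whether it is redundant is coNP-hard.

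We have not determined the exact complexity of this decision problem. Our reduction also relies on tie-breaking, so it does not show that the problem stays hard when a continuity axiom is added. The third question of McMorris et al., which asks for characterizations of other particular ABC-functions, is not addressed here.

## Appendix A: Characterization of the Median Function

Fix an ABC-function $L$. We use two properties of a pair of distinct points $x,y$.

- The pair is *correct* if $x\in L(\pi)$ and $F_\pi(y)\le F_\pi(x)$ imply $F_\pi(y)=F_\pi(x)$ and $y\in L(\pi)$, and likewise with $x$ and $y$ exchanged.
- The pair is *confined* if, for each profile $\pi$, we have $L(\pi+N(x+y))\subseteq I(x,y)$ for all large $N$.

If all pairs are correct, then comparing any selected point with any median shows that $L=\operatorname{Med}$.

**Overview of the proof.** Lemma 4 shows that a pair with zero defect is correct. Lemma 5 establishes confinement, which takes the place of a continuity axiom. Lemma 6 is the step of an induction on $d(x,y)$. It uses closer pairs to produce ties between $x$ and $y$, and then shows that these ties and the critical triples together determine the defect.

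**Lemma 4.** *If $\Delta_{xy}$ is identically zero, then the pair $x,y$ is correct.*

*Proof.* Let $x\in L(\pi)$ and $t=(F_\pi(x)-F_\pi(y))/d(x,y)\ge0$. Then $\pi\equiv_{xy}x+(1+t)y$, and the latter profile selects $y$. By Lemma 1(iii), both profiles select both points. Lemma 1(i) then gives $t=0$. ∎

**Lemma 5.** *Suppose that $L$ satisfies three-point cancellation, or that all critical triples have zero defect. Then all pairs are confined.*

*Proof.* Let $D=d(x,y)$ and $N>(D+1)|\pi|$. Suppose that $\pi+N(x+y)$ selects some $w\notin I(x,y)$. Put $\varepsilon=d(w,x)+d(w,y)-D\ge1$. Since $d(w,x)\le D+\varepsilon\le(D+1)\varepsilon$, we have
$$N\varepsilon>|\pi|\,d(w,x). \tag{3}$$

Assume first that cancellation holds. By Lemma 1(ii), the profile $\rho=|\pi|w+N(x+y)$ selects $w$. By (3), $F_\rho(w)>F_\rho(x)$, so $\rho+tw$ is balanced for $w,x$ for some $t>0$. By consistency it selects only $w$, which contradicts cancellation.

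Now assume that critical triples have zero defect. Among the points $z\in I(w,x)\setminus\{w\}$ that minimize the slope
$$s(z)=\frac{d(z,y)-d(w,y)}{d(w,z)},$$
choose one closest to $w$. Every $z'\in I^\circ(w,z)$ has a larger slope, which means that $\kappa_{z'}(y)>0$ for the pair $w,z$. So $y=z$ or $(w,z;y)$ is critical. In either case $\Delta_{wz}(y)=0$, that is, $y\equiv_{wz}-s(z)z$. Also $x\equiv_{wz}z$, since $z\in I(x,w)$. Hence
$$\pi+N(x+y)\equiv_{wz}\pi+N(1-s(z))\,z.$$
We have $1-s(z)\ge1-s(x)=\varepsilon/d(w,x)$. By (3) and Lemma 1(i), the right side selects only $z$. This contradicts Lemma 1(iii). ∎

**Lemma 6.** *Let $x,y$ be confined, and let all pairs at distance less than $d(x,y)$ be correct.*

1. *If $\kappa(\pi)\ge0$, then some balanced profile $\pi+sx+ty$ selects $x$ or $y$. If $\kappa(\pi)=0$, then $\Delta_{xy}(\pi)=0$.*
2. *If $\Delta_{xy}(v)=0$ whenever $(x,y;v)$ is critical, then the pair $x,y$ is correct.*

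*Proof.* (i) Add weight at $x$ or $y$ to balance $\pi$, and then add a large multiple of $x+y$. The resulting profile $\hat\pi$ is balanced and selects only points of $I(x,y)$. For $z\in I^\circ(x,y)$ we have
$$F_{\hat\pi}(z)-F_{\hat\pi}(x)=\kappa_z(\pi)\ge0.$$
If such a point $z$ is selected, then so is $x$, because the pair $z,x$ is correct. So $x$ or $y$ is selected.

If moreover $\kappa_z(\pi)=0$ for some $z$, then $x$, $z$ and $y$ have equal total distance. By correctness of $x,z$ and of $z,y$, all three are selected. Thus $\Delta_{xy}(\pi)=\Delta_{xy}(\hat\pi)=0$.

(ii) We distinguish two cases.

*Case 1: $\kappa(\pi)\le0$ for all profiles $\pi$.* Let $x\in L(\pi)$ and $F_\pi(y)\le F_\pi(x)$. Choose $z$ with $\kappa_z(\pi)\le0$. Then $F_\pi(z)\le F_\pi(x)$, and equality requires $F_\pi(y)=F_\pi(x)$. Correctness of $x,z$ gives equality and $z\in L(\pi)$. Correctness of $z,y$ gives $y\in L(\pi)$. The same argument applies with $x$ and $y$ exchanged.

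*Case 2: $\kappa(\rho)>0$ for some profile $\rho$.* We claim that every point $v$ satisfies
$$\Delta_{xy}(v)=-\lambda_v\,\Delta_{xy}(\rho)\quad\text{for some rational }\lambda_v\ge0. \tag{4}$$
If $\kappa(v)>0$, then $v$ is an endpoint or $(x,y;v)$ is critical, and we take $\lambda_v=0$. Otherwise take $\lambda_v=\max_z\bigl(-\kappa_z(v)/\kappa_z(\rho)\bigr)\ge0$. Then $\kappa(v+\lambda_v\rho)=0$, and (4) follows from (i).

Multiplying (4) by $\rho(v)$ and summing over $v$ gives
$$\Bigl(1+\sum_v\rho(v)\lambda_v\Bigr)\Delta_{xy}(\rho)=0.$$
Hence $\Delta_{xy}(\rho)=0$. By (4), $\Delta_{xy}$ is identically zero, and Lemma 4 applies. ∎

*Proof of Theorem 1.* Let $L$ satisfy the four axioms. By Lemma 5, all pairs are confined. We show by induction on $d(x,y)$ that they are correct. If $(x,y;v)$ is critical, then by Lemma 6(i) some balanced profile $v+sx+ty$ selects $x$ or $y$. By cancellation it selects both, so $\Delta_{xy}(v)=0$. Lemma 6(ii) completes the step. ∎

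*Proof of Proposition 1.* Let $(x,y;v)$ be critical. By Lemma 5 applied to $\operatorname{Med}$, some balanced profile $v+sx+ty$ has all its medians in $I(x,y)$. Since $\kappa(v)>0$, it is a test profile. By (1), critical triples have zero defect if $L=\operatorname{Med}$. Conversely, if they have zero defect, then Lemmas 5 and 6(ii) show by induction that all pairs are correct. ∎

## Appendix B: Further Proof Details

### B.1 Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* Let $\Phi$ be admissible. If $L_\Phi(\pi)$ and $L_\Phi(\pi')$ intersect, then their intersection satisfies the defining conditions for $\pi+\pi'$. So $L_\Phi$ is consistent.

Conversely, let $L$ be anonymous and consistent, and fix $x\ne y$. Let $C$ be the set of differences $\pi-\pi'$, where $\pi$ is zero or selects $x$, and $\pi'$ is zero or selects $y$. This is a convex cone in $\mathbb Q^V$.

If $C$ is not a subspace, then neither is the real cone it generates, because a rational linear system with a nonnegative real solution has a nonnegative rational one. So some real linear form is nonnegative on $C$ and not identically zero on it. Intersect $C$ with the kernel of this form and repeat. Each step lowers the dimension and keeps $C\cap(-C)$. We thus obtain at most $n$ forms, padded with zeros, such that $\sigma_{xy}\ge0$ on $C$, with equality exactly on $C\cap(-C)$.

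Let $x\in L(\pi)$, so that $\pi\in C$. If $y\in L(\pi)$, then $-\pi\in C$. Conversely, if $-\pi=\pi_1-\pi_2\in C$, then $y\in L(\pi_2)=L(\pi+\pi_1)\subseteq L(\pi)$. Hence $\sigma_{xy}(\pi)$ is $0$ if $y$ is selected and $1$ otherwise. Exchanging $x$ and $y$ negates $C$, so we may use the negated list for $y,x$. This gives $L=L_\Phi$. ∎

*Proof of Lemma 3.* We reduce from 2-colorability of 3-uniform hypergraphs, which is NP-complete (Lovász, 1973). Regard the vertices $\xi_1,\dots,\xi_n$ as variables with values in $\{-1,0,1\}$, and add variables $\eta_1,\dots,\eta_n$. The *clauses* are the hyperedges and the triples
$$(\xi_i,\xi_{i+1},\eta_i),\qquad(\xi_i,-\xi_{i+1},\eta_i),$$
with indices modulo $n$. A clause is satisfied if its values are all zero or include both $1$ and $-1$.

If $\xi_i=0$, the two added clauses force $\xi_{i+1}=\eta_i=0$. So a nonzero satisfying assignment has all $\xi_i\neq0$ and is a proper 2-coloring. Conversely, a proper coloring extends to a satisfying assignment by $\eta_i=-\xi_i$.

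The graph $\Gamma$ has an edge $p_\zeta q_\zeta$ for each variable $\zeta$, and a triangle $r_0r_1r_2$ for each clause, with indices modulo three. Let $(p,q)=(p_\zeta,q_\zeta)$ if entry $j$ of the clause is $\zeta$, and $(p,q)=(q_\zeta,p_\zeta)$ if it is $-\zeta$. Add the edges $pr_j$, $qr_{j+1}$ and $qr_j$, and put the first two into $E_0$. No variable occurs twice in a clause. Hence the only new triangles are $pqr_j$ and $qr_jr_{j+1}$, and there is no $K_4$.

Read the value of $\zeta$ from the comparison of $p_\zeta$ with $q_\zeta$. The new triangles say exactly that $(p,q)$, $(r_j,q)$ and $(r_j,r_{j+1})$ are compared in the same way. Three comparisons around a triangle form a weak order exactly if they are all ties or include both strict directions. So local rankings correspond to satisfying assignments, and the trivial ranking corresponds to zero. ∎

### B.2 Proof of Proposition 3

**The structure of $G$.** Within a page, distinct vertices on the same side of the bipartition are at distance two, and vertices on opposite sides are at distance one or three. These are also their distances in $G$, because a path can leave and reenter the page only at $x$, $o$ or $y$.

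For $u\in X$, let $W_u$ be the set of vertices closer to $u$ than to $o$. It consists of $u$ and some inner vertices of pages containing $u$. For $f=(x,y)$,
$$W_x\cap P_f=\{x,a,e,h,h'\},\qquad W_y\cap P_f=\{y,b,h,h'\},\qquad W_x\cap W_y=\{h,h'\},$$
where $h'$ is ignored if absent. For distinct vertices that are nonadjacent in $\Gamma$, the sets $W_u$ are disjoint. Checking distances in the page now gives three facts.

- **(G1)** Every $v\notin P_f$ has a *gate* in $P_f$, that is, a vertex lying in $I(v,p)$ for all $p\in P_f$. It is $x$ if $v\in W_x$, it is $y$ if $v\in W_y$, and it is $o$ otherwise.
- **(G2)** Call $x,x,y,o$ the *parents* of $a,e,b,c$, respectively. Every vertex of $G$ that is not inner in $P_f$ is closer to each parent than to its child.
- **(G3)** The vertices closer to a given apex than to $b$ lie in $W_x\setminus\{e\}$. Those closer to it than to $a$ lie in $W_y$.

We regard a vertex of the page as its own gate. For an edge $pq$, the difference $F_\pi(q)-F_\pi(p)$ is the weight closer to $p$ minus the weight closer to $q$. We say that $p$ is *better* than $q$ if its total distance is smaller.

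**Lemma 7.** *If $(p,q;v)$ is critical and $p,q$ are nonadjacent, then they lie in a common page. Together with the gate of $v$, they form the set $\{x,y,h\}$ or $\{x,y,h'\}$.*

*Proof.* Suppose that $p,q$ share a page. A meeting point of $p$, $q$ and the gate of $v$ is also one of $p,q,v$. By (2), this is impossible for a critical triple with $I^\circ(p,q)\neq\emptyset$.

Two vertices $r,r'$ on one side of the page and a vertex $r''$ on the other always have a meeting point. It is $r''$ if $r''$ is adjacent to both, the adjacent one if $r''$ is adjacent to exactly one, and any common neighbor of $r,r'$ otherwise. Three vertices on one side have a common neighbor, except for the two sets listed.

Suppose now that $p,q$ share no page. If both lie in $X$, then $\kappa_o(v)>0$ would put $v$ in $W_p\cap W_q=\emptyset$. So let $p$ be inner in a page $P$, and let $u\in I^\circ(p,q)$ be the gate of $q$ in $P$. By (2), $v\notin P$. By (2) and (G2), $p$ is an apex. The gates of $q$ and $v$ are $x$ and $y$ in some order, since otherwise $a$ or $b$ lies in $I^\circ(p,q)\cap I(p,v)$. It follows that $d(v,p)=d(v,u)$.

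Now $q\in W_u$ is inner in another page, in which the gate of $p$ is $u$. The same argument gives $d(v,q)=d(v,u)$. Thus $\kappa_u(v)=0$, a contradiction. ∎

**From an ABC-function to a local ranking.** Let $L$ be an ABC-function on $G$. Since $G$ is bipartite, all edges have zero defect, and by Lemma 4 they are correct. So a vertex with a better neighbor is never selected, and equally good neighbors are selected together. By (G1), a profile inside a page selects only vertices of that page. We use three such profiles, the second only for $f\in E_0$. Their total distances are as follows.

| Profile | $x$ | $y$ | $o$ | $a$ | $b$ | $c$ | $e$ | $h$ | $h'$ |
|---|---|---|---|---|---|---|---|---|---|
| $\theta=x+e+2y+2h$ | 9 | 9 | 11 | 11 | 9 | 11 | 13 | 9 | 13 |
| $\rho=x+y+2(o+h+h')$ | 12 | 12 | 14 | 12 | 12 | 14 | 20 | 14 | 14 |
| $x+y+h$ | 4 | 4 | 5 | 5 | 5 | 6 | 7 | 4 | 6 |

In each row, every non-minimal vertex has a better neighbor and is therefore not selected. Hence $L(\theta)$ is $\{x\}$, $\{y,b,h\}$ or their union. We put $x\succ y$, $y\succ x$ or $x\sim y$ accordingly.

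Betweenness gives the following congruences modulo $T_{xy}$:

- vertices of $W_x\setminus W_y$ are congruent to $x$, and those of $W_y\setminus W_x$ to $-x$;
- vertices with gate $o$ are congruent to $-h$, and $h'$ is congruent to $h$.

In particular, $\theta\equiv_{xy}2h$.

*Step 1: edges in $E_0$ are tied.* We have
$$\rho=(o+h)+(o+h')+(h+h')+(x+b)+(y+a)-(a+b)\in T_{ab}.$$
By Lemma 1(iii), $\rho$ selects $a$ if and only if it selects $b$. With the edges $xa$ and $yb$, this gives $L(\rho)=\{x,a,b,y\}$. Since $\rho\equiv_{xy}2h\equiv_{xy}\theta$, Lemma 1(iii) yields $x\sim y$.

*Step 2: triangles are weakly ordered.* Let $K$ be a triangle of $\Gamma$, and let $k_u$ count its edges oriented away from $u$. Consider the profile
$$\tau=\sum_{f\subseteq K}(3h_f+e_f)+\sum_{u\in K}(2-k_u)\,u.$$
Its weight is $15$. We have $\tau(W_u)=8$ for $u\in K$, and $\tau(W_u)=0$ otherwise. So $o$ and the vertices of $X\setminus K$ have better neighbors. The inner vertices of each page carry weight at most $4$, so by (G2) each parent is better than its child. By (G3), every apex has a better neighbor too; for $f=(x,y)$ in $K$, this uses $\tau(W_x\setminus\{e_f\})=7$. Hence $L(\tau)\subseteq K$.

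Fix an edge $f=(x,y)$ of $K$. The profile has weight $3$ at $h$, weight $5$ in each of $W_x\setminus W_y$ and $W_y\setminus W_x$, and weight $2$ at vertices with gate $o$. Therefore $2\tau\equiv_{xy}2h\equiv_{xy}\theta$. By Lemma 1(iii), if $L(\tau)$ meets $\{x,y\}$, then it agrees with $L(\theta)$ on this pair. So the members of $L(\tau)$ are tied with each other and strictly above the rest of $K$. On three elements, such a relation is a weak order.

*Step 3: if this local ranking is trivial, then $L=\operatorname{Med}$.* In every page, $\theta$ now selects $x$, $y$ and $h$. The vertex $e$ is congruent to $x$ modulo both $T_{xy}$ and $T_{xh}$. Hence $x+y+h$ lies in both spaces. By Lemma 1(iii) and the table, it selects all of $x,y,h$.

If $h'$ exists, replace $h$ by $h'$ in $\theta$. The new profile selects $x$ or $y$ by the same computation, and it selects both because $h'\equiv_{xy}h$. So the same conclusion holds for $x+y+h'$.

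By (1), all triples formed from $\{x,y,h\}$ or $\{x,y,h'\}$ have zero defect. If $v$ has gate $x$, then $v\equiv_{yh}x$, because $v+b$ and $x+b$ both select $y$ and $h$. Similarly, $v\equiv_{xh}y$ if $v$ has gate $y$, and likewise for $h'$. By Lemma 7, all critical triples have zero defect, and Proposition 1 applies.

**From a local ranking to an ABC-function.** Fix a nontrivial local ranking. We construct a function that breaks ties among medians.

For each nonempty clique $K$ of $\Gamma$, fix numbers $(w_u)_{u\in K}$ that represent the ranking on $K$. Let $V_K$ consist of $o$, $K$ and the pages of the edges in $K$. Write $s_p=F_\pi(o)-F_\pi(p)$, so that $s_u=2\pi(W_u)-|\pi|$ for $u\in X$. Define scores on $V_K$, linear in $\pi$, by $t^K_o=0$, by $t^K_u=w_us_u$ for $u\in K$, and for $p\in P_{(x,y)}$ by
$$t^K_p=\begin{cases}w_xs_p+(w_y-w_x)s_y&\text{if }p\in W_y,\\ w_xs_p&\text{otherwise.}\end{cases}$$
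These definitions agree on $x$, $o$ and $y$. The scores have two properties.

**(S1)** *If $p,q\in V_K$ are adjacent and $s_p=s_q$, then $t^K_p=t^K_q$.* This is immediate unless $pq$ lies in a page with $w_x\ne w_y$ and has exactly one end in $W_y$. Such a page has no $h'$, and $pq$ is one of $yo$, $bc$, $ha$. For each of these edges, the vertices closer to the first end are exactly those of $W_y$. So $s_p=s_q$ implies $s_y=0$.

**(S2)** *If $s_p=s_q$, then the sign of $t^K_p-t^K_q$ is the same for all $K$ with $p,q\in V_K$.* Distinct cliques share at most two vertices, and $V_K\cap V_{K'}=V_{K\cap K'}$, where $V_\emptyset=\{o\}$. On the shared vertices, the two sets of numbers are related by a map $w\mapsto\lambda w+\mu$ with $\lambda>0$. This map changes $t_p$ into $\lambda t_p+\mu s_p$.

For medians $p,q$ of $\pi$, say that $p$ *beats* $q$ if $t^K_p>t^K_q$ for some $K$ with $p,q\in V_K$. Let $L(\pi)$ be the set of unbeaten medians.

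**Lemma 8.** *For every profile $\pi$, either (a) $\operatorname{Med}(\pi)\subseteq V_K$ for some clique $K$, or (b) no median beats another.*

*Proof.* If the inner vertices of some page carry more than half of the weight, then every vertex outside that page is worse than its gate, and (a) holds. Assume otherwise. By (G2), each parent is at least as good as its child. Let $Q=\{u\in X:s_u>0\}$. The sets $W_u$ with $u\in Q$ intersect pairwise, so $Q$ is a clique. By (G3), if an apex of $P_f$ is a median and $f\not\subseteq Q$, then $a$ or $b$ is a median too.

Suppose that $|Q|\ge2$. All medians in $X\cup\{o\}$ lie in $Q$. If a page $P_f$ with $f\not\subseteq Q$ had an inner median, it would have one that is not an apex. By (G2), its inner vertices would carry half of the weight. Every $W_u$ with $u\in Q$ would then contain one of them. This gives $Q\subseteq f$ and hence $Q=f$, a contradiction. So (a) holds with $K=Q$.

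Suppose that $|Q|\le1$, and fix a clique $K$. Every median in $V_K$ is joined to $K\cup\{o\}$ by a path of medians in $V_K$. If $Q=\{u\}$, then $u$ is the only possible median in $X\cup\{o\}$. If $Q=\emptyset$ and $X$ contains a median, then $o$ is a median. So any two medians in $V_K$ are joined by a path of medians in $V_K$, and (S1) gives (b). ∎

In case (a), (S2) shows that $L(\pi)$ is the set of medians maximizing $t^K$. In case (b), $L(\pi)=\operatorname{Med}(\pi)$. In both cases $L(\pi)$ is nonempty, and any selected median beats exactly the medians that are not selected.

We now verify the axioms. Anonymity is clear. Betweenness follows from Lemma 8 and (S1), since intervals are connected. For consistency, let $p\in L(\pi)\cap L(\pi')$. Then $\operatorname{Med}(\pi+\pi')=\operatorname{Med}(\pi)\cap\operatorname{Med}(\pi')$. Let $q$ belong to this set. If $p,q\in V_K$ for some $K$, then the linear function $t^K_p-t^K_q$ is nonnegative at $\pi$ and at $\pi'$. If there is no such $K$, then neither point ever beats the other. Hence $p\in L(\pi+\pi')$, and $p$ beats $q$ in $\pi+\pi'$ exactly if it does so in $\pi$ or in $\pi'$. This proves $L(\pi+\pi')=L(\pi)\cap L(\pi')$.

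Finally, let $K=\{x,y\}$ be a strictly ranked edge. In the profile $x+y+h$, both $x$ and $y$ are medians, with $t^K_x=w_x\neq w_y=t^K_y$. So $L\ne\operatorname{Med}$, which completes the proof of Proposition 3. ∎

### B.3 Proof of Theorem 5

By induction, it suffices to treat a union $G=G_1\cup G_2$ of connected graphs that share a single vertex $c$. Let $g_i$ fix the vertices of $G_i$ and map all others to $c$. Then $d(x,y)=\sum_i d(g_ix,g_iy)$.

Given ABC-functions $L_i$ on $G_i$, define
$$L(\pi)=\{x: g_ix\in L_i(g_i\pi)\text{ for }i=1,2\}.$$
One of the graphs, say $G_1$, carries at least half of the weight. Then $c\in L_2(g_2\pi)$, so $L(\pi)\supseteq L_1(g_1\pi)$ is nonempty. The function $L$ inherits the three axioms, and it agrees with $L_i$ on profiles in $G_i$. Thus if $G$ is an ABC-graph, so are $G_1$ and $G_2$.

Conversely, let $G_1,G_2$ be ABC-graphs, let $L$ be an ABC-function on $G$, and let $(x,y;v)$ be critical. By (2), $c$ does not separate $x$ from $y$, so we may assume $x,y\in G_1$. Let $v^*=v$ if $v\notin G_1$, and $v^*=c$ otherwise. For a profile $\pi$ on $G_1$, obtain $\pi^*$ by moving the voters at $c$ to $v^*$, and put $L'(\pi)=g_1(L(\pi^*))$. This function is anonymous and satisfies betweenness.

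Call $\pi$ *heavy* if $\pi(c)>|\pi|/2$. Then $L'(\pi)=\{c\}$. If $\pi$ is not heavy, then $L'(\pi)=L(\pi^*)\cap G_1$. Indeed, if $\pi^*$ selects some $w\notin G_1$, then all vertices of $G_1$ are congruent to $c$ modulo $T_{cw}$, and Lemma 1(i) and (iii) give $c\in L(\pi^*)$.

Consistency of $L'$ follows for two heavy profiles and for two profiles that are not heavy. In the remaining case, $\pi$ is heavy and $c\in L(\pi'^*)$, so $L(\pi+\pi'^*)=\{c\}$. For each $z\in G_1\setminus\{c\}$ we have $\pi^*\equiv_{cz}\pi$. By Lemma 1(iii), $z\notin L(\pi^*+\pi'^*)$. Hence $L'(\pi+\pi')=\{c\}$, as required.

Thus $L'$ is the median function of $G_1$. If $g_1v\in\{x,y\}$, then betweenness gives $\Delta_{xy}(v)=0$. Otherwise $(x,y;g_1v)$ is critical in $G_1$, and we take a test profile $\pi$ for it. Then $\pi^*$ is a balanced profile $v+sx+ty$ on which $L$ selects $x$ and $y$. Again $\Delta_{xy}(v)=0$, and Proposition 1 gives $L=\operatorname{Med}$. ∎
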